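\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short, explicit disproof of Woodall's list colouring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner used random graphs to show that a graph with no $K_{s,t}$ minor,
$s\le t$, can have list chromatic number $(1-o(1))(2s+t)$. We give a short
proof by an explicit construction, using only elementary counting. The random
graph is replaced by the table of all words of a fixed length, and no
clique-sum lemma is needed.
\end{abstract}

\maketitle

\section{Introduction}

Write $\chi_\ell(G)$ for the list chromatic number of a graph $G$, and let
$[n]=\{1,\dots,n\}$. A \emph{$K_{s,t}$ minor} of $G$ consists of $s+t$ disjoint
nonempty connected vertex sets, the \emph{branch sets}, divided into two
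\emph{sides} of $s$ and $t$ sets, with an edge between any two sets on
opposite sides.

Woodall~\cite{Woo} conjectured that $\chi_\ell(G)\le s+t-1$ whenever $G$ has no
$K_{s,t}$ minor. Steiner~\cite{Ste} disproved this. We give a new proof of his
theorem, in the following form.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $N$ such that, for all integers
$t\ge s\ge N$, some graph $G$ with no $K_{s,t}$ minor has
$\chi_\ell(G)>(1-\varepsilon)(2s+t)$.
\end{theorem}

\subsection*{Previous work}
Steiner stated the theorem for $t\le Cs$, with $N$ depending also on $C$.
Fischer and Steiner~\cite{FS} extended it to every sufficiently large excluded
minor $F$, with the bound $(1-\varepsilon)(|V(F)|+\kappa(F))$, where $\kappa$ is
the connectivity. This includes the form stated above. Both proofs develop
Steiner's bound $(2-o(1))t$ for graphs with no $K_t$ minor~\cite{SteK}, which
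improved the bound $\frac43t-O(1)$ of Bar\'at, Joret and Wood~\cite{BJW}.

These are the two proofs of Theorem~\ref{main} known to me, and they follow the
same plan. Take a random bipartite graph, and control its degrees by Chernoff's
bound. Show by a union bound that any two large families of small disjoint
sets, one family in each part, contain a pair of sets with no edge between
them. Deduce that the graph, with both parts made into cliques, avoids the
minor. Finally, glue many copies together, using a lemma on clique-sums.

\subsection*{What is new}
Our starting point is that, for $K_{s,t}$, a much weaker property of the
bipartite graph is enough. Say that a bipartite graph with parts $A,B$ has
property $P(k)$, where $k>0$ is real, if
\begin{quote}
for every family of at least $k$ disjoint nonempty subsets of $B$, fewer than
$k$ vertices of $A$ have a neighbour in every member of the family.
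\end{quote}
Here only single vertices of $A$ are tested against subsets of $B$, and nothing
is required in the other direction. This leads to three simplifications.
\begin{itemize}
\item No random graph is needed. A table of all words has property $P(k)$,
because the letters in different positions can be chosen independently.
\item No concentration inequality is needed. The degree bound is the pigeonhole
principle.
\item No clique-sum lemma or case distinction is needed. One count of
single-vertex branch sets excludes the minor directly in the final graph.
\end{itemize}
The whole proof is in Section~\ref{proof}, and it uses no outside results. It
does not recover the theorem of~\cite{FS} for general $F$, and its value of $N$
is explicit but very large. Section~\ref{extra}, which is not needed for
Theorem~\ref{main}, records a by-product: Woodall's conjecture fails by almost
$s$ even when $t$ is exponential in $s$.

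\subsection*{Ideas used from elsewhere}
Attaching one gadget for each colouring of a small set is as
in~\cite{BJW,Ste}, and goes back to the classical examples of bipartite graphs
with large list chromatic number~\cite{ERT}. Single-vertex branch sets are also
counted in~\cite{SteK}, where a vertex-versus-set property is needed in both
directions. Gu, Jiang, Wood and Zhu~\cite{GJWZ} use lists of the form below,
together with explicit gadgets on a separator of bounded size, to gain an
additive constant for $K_t$ minors. Fox~\cite{Fox} used blow-ups of a fixed
graph to construct dense graphs without large clique minors.

\section{The proof}\label{proof}

\begin{lemma}\label{reduce}
Let $s\le t$, and let $H$ be a bipartite graph with property $P(k)$ whose parts
satisfy $2\le|A|\le s+t-2k$ and $|B|<s$. If every vertex of $A$ has at least
$\delta$ neighbours, then some graph $G$ with no $K_{s,t}$ minor has
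$\chi_\ell(G)\ge|A|+\delta$.
\end{lemma}

\begin{proof}
We may take $\delta$ to be the least degree in $A$. Give the vertices of $B$
pairwise disjoint lists of size $|A|-1+\delta$, and let $Q$ be a set of $|A|-1$
further colours. To form $G$, start with the independent set $B$. For each
colouring $\varphi$ of $B$ from its lists, add a new copy $A_\varphi$ of $A$,
join it to $B$ as in $H$, and make it a clique. Give each $a\in A_\varphi$ the
list
\[
Q\cup\{\varphi(b): b\in B\text{ is adjacent to }a\}.
\]
All lists have size at least $|A|-1+\delta$. A proper colouring from these
lists would restrict to some $\varphi$ on $B$, and would then colour the clique
$A_\varphi$ from $Q$, which is too small. So $\chi_\ell(G)\ge|A|+\delta$.

Suppose that $G$ has a $K_{s,t}$ minor. Since $|B|<s$, each side has a branch
set that misses $B$. These two sets are connected and adjacent, so they lie in
the same component $A_\varphi$ of $G-B$, which we identify with $A$. Every
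branch set is adjacent to one of the two, and so meets $A\cup B$.

Call a branch set \emph{thin} if it has exactly one vertex in $A\cup B$. The
number of branch sets that are not thin is at most $|A|+|B|-(s+t)<s-2k$. Hence
\begin{equation}\label{thin}
\text{there are more than $2k$ thin sets on each side, and more than $t+2k$ in
all.}
\end{equation}
A thin set that meets $A$ misses $B$, so, being connected, it is a single
vertex of $A$. Call such a set a \emph{singleton}. If a branch set $Z$ misses
$A$, then every singleton on the opposite side has a neighbour in $Z\cap B$.
Thus $P(k)$ gives:
\begin{equation}\label{key}
\text{if one side has at least $k$ singletons, fewer than $k$ sets on the other
side miss $A$.}
\end{equation}

Fewer than $t$ branch sets meet $B$, so by~\eqref{thin} there are more than
$2k$ singletons, and some side has at least $k$ of them. By~\eqref{key}
and~\eqref{thin}, so does the other side. Now~\eqref{key} applies to both
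sides, so fewer than $2k$ branch sets miss $A$. But then more than
$s+t-2k\ge|A|$ disjoint sets meet $A$, a contradiction.
\end{proof}

\begin{lemma}\label{words}
Let $q\ge2$ be an integer, and put $d=q^{q+1}$ and $r=2q^2d$. If $|A|\ge q^r$
and $|B|\ge r$, then there is a bipartite graph with parts $A,B$ in which every
vertex of $A$ has at least $(1-1/q)|B|$ neighbours, and which has property
$P(k)$ for every $k\ge\frac2q\max\{|A|,|B|\}$.
\end{lemma}

\begin{proof}
Give each vertex of $A$ a \emph{word} in $[q]^r$, and each vertex of $B$ a
\emph{position} in $[r]$, as evenly as possible. Each word is used at most
$2|A|/q^r$ times, and each position at most $2|B|/r$ times. A word $w$ splits
$B$ into $q$ classes, possibly empty: a vertex with position $i$ goes into
class $w_i$. Let $c(w)\in[q]$ be the first letter whose class is smallest.
\begin{center}
\emph{Join each vertex with word $w$ to all of $B$ except class $c(w)$.}
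\end{center}
The degree bound is immediate.

Consider a family of at least $2|B|/q$ disjoint nonempty subsets of $B$. We
greedily choose $d$ members of size at most $q$ whose sets of positions
$I_1,\dots,I_d$ are pairwise disjoint. This is possible: at most $|B|/q$
members have size greater than $q$, and at each step the positions already used
belong to fewer than $dq\cdot2|B|/r=|B|/q$ vertices, and so rule out fewer than
$|B|/q$ members.

If a vertex with word $w$ has a neighbour in every member, then $w$ is not
identically $c(w)$ on any $I_j$. The $I_j$ are disjoint, so for a fixed letter
$c$ the proportion of words that are not identically $c$ on any $I_j$ is
\[
\prod_{j=1}^d\bigl(1-q^{-|I_j|}\bigr)\le(1-q^{-q})^d\le e^{-q}<q^{-2}.
\]
Summing over the $q$ letters leaves fewer than $q^{r-1}$ possible words $w$,
and hence fewer than $2|A|/q$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
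Fix an integer $q\ge\max\{8,4/\varepsilon\}$, take $r$ from Lemma~\ref{words},
and put $N=q^r$. Given $t\ge s\ge N$, let
\[
k=2(s+t)/q,\qquad |A|=\lfloor s+t-2k\rfloor\ge s,\qquad |B|=s-1\ge r.
\]
Lemmas~\ref{words} and~\ref{reduce} give a graph $G$ with no $K_{s,t}$ minor
and
\begin{align*}
\chi_\ell(G)&\ge\lfloor(1-4/q)(s+t)\rfloor+(1-1/q)(s-1)\\
&>(1-4/q)(2s+t)+3s/q-2\\
&>(1-\varepsilon)(2s+t),
\end{align*}
where the last step uses $s\ge q$.
\end{proof}

\section{A by-product}\label{extra}

When $t\ge s/\varepsilon$, the bound in Theorem~\ref{main} is less than $s+t$.
Giving each vertex of $A$ its own random word keeps a gain of almost $s$ over a
much longer range. As far as I know, this statement is new.

\begin{theorem}\label{exp}
For every $\varepsilon>0$ there are $\gamma>0$ and $N$ such that, for all
integers $s,t$ with $N\le s\le t\le e^{\gamma s}$, some graph $G$ with no
$K_{s,t}$ minor has $\chi_\ell(G)>t+(2-\varepsilon)s$.
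\end{theorem}

\begin{proof}
Fix an integer $q\ge\max\{8,6/\varepsilon\}$, put $\gamma=1/(2q^{q+1})$, and
let $s$ be large. Take $k=\lceil2s/q\rceil$, $|A|=s+t-2k$ and $|B|=s-1$.
Independently for each $a\in A$, split $B$ into $q$ classes by a uniformly
random map $B\to[q]$, and join $a$ to all of $B$ except a smallest class.

Among any $k$ disjoint nonempty subsets of $B$, at least $s/q$ have size at
most $q$. As in Lemma~\ref{words}, a given vertex of $A$ has a neighbour in all
of them with probability at most $q(1-q^{-q})^{s/q}\le qe^{-2\gamma s}$. There
are at most $(k+1)^s\le s^{qk}$ such families, and at most $(2t)^k$ sets of $k$
vertices of $A$. So $P(k)$ fails with probability at most
\[
\bigl(s^q\cdot2t\cdot qe^{-2\gamma s}\bigr)^k
\le\bigl(2qs^qe^{-\gamma s}\bigr)^k<1.
\]
For an outcome with property $P(k)$, Lemma~\ref{reduce} gives a graph $G$ with
no $K_{s,t}$ minor and
\[
\chi_\ell(G)\ge s+t-2k+(1-1/q)(s-1)>t+(2-5/q)s-3\ge t+(2-\varepsilon)s.
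\qedhere
\]
\end{proof}

By contrast, Kostochka~\cite{Kos} proved that graphs with no $K_{s,t}$ minor
have ordinary chromatic number at most $s+t-1$ once $t>C(s\log s)^3$, for an
absolute constant $C$. Theorem~\ref{exp} does not settle the question, raised
in~\cite{Ste}, of whether the list version holds for fixed $s$ and all
sufficiently large~$t$.

\begin{thebibliography}{9}

\bibitem{BJW} J.~Bar\'at, G.~Joret and D.~R.~Wood,
Disproof of the List Hadwiger Conjecture,
\emph{Electron. J. Combin.} 18(1) (2011), P232.

\bibitem{ERT} P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor,
Choosability in graphs,
\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{FS} O.~Fischer and R.~Steiner,
On the choosability of $H$-minor-free graphs,
\emph{Combin. Probab. Comput.} 33 (2024), 129--142.

\bibitem{Fox} J.~Fox,
Constructing dense graphs with sublinear Hadwiger number,
arXiv:1108.4953.

\bibitem{GJWZ} Y.~Gu, Y.~Jiang, D.~R.~Wood and X.~Zhu,
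Refined list version of Hadwiger's conjecture,
arXiv:2209.07013.

\bibitem{Kos} A.~V.~Kostochka,
$K_{s,t}$ minors in $(s+t)$-chromatic graphs, II,
\emph{J. Graph Theory} 75 (2014), 377--386.

\bibitem{Ste} R.~Steiner,
Disproof of a conjecture by Woodall on the choosability of $K_{s,t}$-minor-free
graphs, \emph{Electron. J. Combin.} 29(3) (2022), P3.2; arXiv:2201.09115.

\bibitem{SteK} R.~Steiner,
Improved lower bound for the list chromatic number of graphs with no $K_t$
minor, \emph{Combin. Probab. Comput.} 31 (2022), 1070--1075.

\bibitem{Woo} D.~R.~Woodall,
List colourings of graphs, in \emph{Surveys in Combinatorics, 2001},
London Math. Soc. Lecture Note Ser. 288, Cambridge University Press, 2001,
269--301.

\end{thebibliography}

\end{document}
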